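# Arithmetic progressions of primitive geodesic lengths without the Green–Tao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that in an arithmetic locally symmetric orbifold of classical type, the primitive length spectrum contains arbitrarily long arithmetic progressions of integer multiples of any given primitive length. We give a short proof that uses no Green–Tao theorem, no Bruhat–Tits theory and no case analysis. It applies to all types. For principal congruence manifolds it uses no Ramsey theory either, and produces progressions of the form $C\ell,2C\ell,\dots,NC\ell$.

## 1. Introduction

Let $X$ be a symmetric space without compact or Euclidean factors, and let $M=\Gamma\backslash X$ be an arithmetic orbifold. Write $\mathcal L_p(M)$ for the set of lengths of its primitive closed geodesics.

**Previous results.** Lafont and McReynolds [LM] proved that $\mathcal L_p(M)$ contains arbitrarily long arithmetic progressions when $M$ is irreducible and noncompact. For certain classes, including noncompact arithmetic hyperbolic 2- and 3-manifolds, they found such progressions among the integer multiples of any given primitive length.

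Miller [M] proved this stronger statement for irreducible $M$ of classical type. To my knowledge, his is the only proof in that generality. It uses parahoric group schemes, type-by-type matrix constructions, a theory of "absolutely primitive" elements, and the theorems of Dirichlet, Chebotarev, van der Waerden and Green–Tao.

**Results.** We prove the following.

**Theorem A.** *Let $M=\Gamma\backslash X$ be any arithmetic orbifold, $\ell$ the length of a closed geodesic of $M$, and $k\ge1$. There are positive integers $a,b$ such that*
$$(ai+b)\ell\in\mathcal L_p(M)\qquad (i=1,\dots,k).$$

This contains Miller's main result [M, Theorem 1.2]. Closed geodesics always exist, since a lattice contains $\mathbb R$-regular elements [Pr], so it also gives [M, Theorem 1.1]. It gives the commensurability statement [M, Theorem 1.3] because it applies to every member of the commensurability class.

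The progressions come from a sharper statement.

**Theorem B.** *Let $\Lambda$ be a principal congruence subgroup of level at least $3$ in a simply connected group, as defined in §2. Let $\ell$ be the length of a closed geodesic of $\Lambda\backslash X$, and let $N\geq 1$. There is a positive integer $C$ such that*
$$C\ell,\ 2C\ell,\ \dots,\ NC\ell\in\mathcal L_p(\Lambda\backslash X).$$

**What is new.** The main contribution is the proof. In addition, Theorem A allows exceptional types and reducible lattices, and the progressions of Theorem B are not obtained in [M].

Following [LM] and [M], we conjugate a hyperbolic element $\gamma$ by a rational element and take the first power that returns to the lattice. Miller obtains a factor $p$ in this return time by working at a place above $p$ where the group splits. Only special primes are then available, and he needs the Green–Tao theorem to find progressions among them.

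We instead make the return time equal to the *multiplicative order of one eigenvalue of $\operatorname{Ad}\gamma$ modulo a product of two auxiliary primes*. The first prime supplies any desired factor $m\le N$, together with an unwanted cofactor. The second prime, which is the same for all $m$, absorbs all the cofactors. The only local calculation is the one-line identity (2).

The passage from Theorem B to Theorem A is the commensurability argument of [LM] and [M], and we include it in full. No result of those papers is assumed.

## 2. Setting and standard tools

**Geodesics.** An isometry $\gamma$ of $X$ is *hyperbolic* if it translates a geodesic line, called an axis, by a distance $|\gamma|>0$. This distance is independent of the axis and invariant under conjugation. For $s\ge1$, the isometry $\gamma$ is hyperbolic if and only if $\gamma^s$ is, and then $|\gamma^s|=s|\gamma|$ [BH, II.6.8].

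The lengths of closed geodesics of $\Gamma\backslash X$ are the numbers $|\gamma|$ with $\gamma\in\Gamma$ hyperbolic. As in [LM] and [M], a hyperbolic element is *primitive* if it is not a proper power in $\Gamma$, and $\mathcal L_p$ is the set of lengths of primitive elements. The remark in §6 shows that the theorems also hold if "primitive" means "traversed once".

**Arithmetic groups.** Arithmeticity of $\Gamma<\operatorname{Isom}(X)$ means the following. There are a connected semisimple $\mathbb Q$-group $\mathbf G\subset \mathrm{SL}_d$ and a continuous surjective homomorphism $\mathbf G(\mathbb R)^\circ\to\operatorname{Isom}(X)^\circ$ with compact kernel, such that $\Gamma$ is commensurable with the image of $\mathbf G(\mathbb Z)\cap\mathbf G(\mathbb R)^\circ$.

Isogenies preserve arithmetic subgroups [PR, Theorem 4.1], so we take $\mathbf G$ simply connected. Then $\mathbf G(\mathbb R)$ is connected. We also discard the $\mathbb Q$-simple factors whose groups of real points are compact, since they act trivially on $X$.

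Let $\mathfrak g\subset M_d(\mathbb Q)$ be the Lie algebra of $\mathbf G$. Fix an integer $D\ge3$ and put
$$\Lambda=\{x\in\mathbf G(\mathbb Z):x\equiv1 \pmod D\}.$$

**Tools.** We use four textbook theorems. A prime $\mathfrak q$ of a number field $L$, lying over the rational prime $q$, is said to have *degree one* if $L_{\mathfrak q}=\mathbb Q_q$.

- **Dirichlet.** The unit group $\mathcal O_L^\times$ is finitely generated [N, Ch. I, §7].
- **Chebotarev.** Let $F/L$ be a finite Galois extension and $\sigma\in\operatorname{Gal}(F/L)$. Infinitely many degree-one primes $\mathfrak q$ of $L$ lie under a prime $\mathfrak Q$ of $F$ such that $\sigma(z)\equiv z^q \pmod{\mathfrak Q}$ for all $z\in\mathcal O_F$ [N, Ch. VII, §13]. (The primes not of degree one have density zero.)
- **Strong approximation.** For $\mathbf G$ as above, $\mathbf G(\mathbb Q)$ is dense in $\mathbf G(\mathbb A_f)$ [PR, Theorem 7.12]. Thus, given $h_p\in\mathbf G(\mathbb Q_p)$ with $h_p=1$ for almost all $p$, some $g\in\mathbf G(\mathbb Q)$ lies in $h_p\mathbf G(\mathbb Z_p)$ for every $p$.
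- **Van der Waerden** (used only in §6). For all $r$ and $k$ there is an $N$ such that every $r$-colouring of $\{1,\dots,N\}$ has a monochromatic $k$-term arithmetic progression. See [GR] for a two-page proof.

## 3. Hyperbolic elements of $\Lambda$

**Lemma 1.** *A hyperbolic element $\gamma\in\Lambda$ is a semisimple matrix, and $\operatorname{Ad}\gamma$ has an eigenvalue that is an algebraic unit of infinite order.*

*Proof.* Write a unit-speed axis as $t\mapsto\exp(tH)x_0$, where $H\in\mathfrak p$ for the Cartan decomposition $\mathfrak g\otimes\mathbb R=\mathfrak k\oplus\mathfrak p$ at $x_0$. The element $\kappa=\exp(-|\gamma|H)\gamma$ fixes the axis pointwise. It therefore lies in a compact group and commutes with $H$. So $\gamma=\exp(|\gamma|H)\kappa$ is a product of commuting semisimple matrices.

Since $\operatorname{ad}H$ has a nonzero real eigenvalue, $\operatorname{Ad}\gamma$ has an eigenvalue of modulus different from $1$. This is a ratio of two eigenvalues of $\gamma\in\mathrm{SL}_d(\mathbb Z)$, hence a unit. ∎

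For hyperbolic $\gamma\in\Lambda$, the matrix algebra $\mathbb Q[\gamma]$ is therefore a product of number fields. Let $\mathcal O_\gamma$ be the integral closure of $\mathbb Z$ in it, and put
$$R(\gamma)=\{x\in\Lambda: x^s\in\langle\gamma\rangle\text{ for some }s\ge1\}.$$

**Lemma 2.** *The group $\Lambda$ is torsion-free. For hyperbolic $\gamma\in\Lambda$, the set $R(\gamma)$ is an infinite cyclic subgroup of $\mathcal O_\gamma^\times$.*

*Proof.* We use Minkowski's classical argument. The eigenvalues of $x\in\Lambda$ are units congruent to $1$ modulo $D$, and so is any ratio $\zeta$ of two of them. If $\zeta$ is a root of unity, all conjugates of the algebraic integer $(\zeta-1)/D$ have modulus less than $1$, so $\zeta=1$. Hence $x$ and $x^s$ have the same number of distinct eigenvalues, for every $s\geq 1$.

If $x^s$ is semisimple, then so is $x$, and comparing dimensions gives $\mathbb Q[x]=\mathbb Q[x^s]$. In particular, $x^s=1$ forces $x=\pm1$, and then $x=1$ because $D\ge3$.

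The same equality shows that $R(\gamma)\subset\mathbb Q[\gamma]$. So $R(\gamma)$ lies in $\mathcal O_\gamma^\times$, which is abelian and finitely generated by Dirichlet's theorem. It follows that $R(\gamma)$ is a finitely generated torsion-free abelian group of rank one. ∎

Consequently $\gamma$ is a positive power of a primitive element of $\Lambda$, and
$$\gamma\text{ is primitive in }\Lambda\iff R(\gamma)=\langle\gamma\rangle. \tag{1}$$
Being discrete and torsion-free, $\Lambda$ embeds in $\operatorname{Isom}(X)$. We identify it with its image.

## 4. Orders of a unit modulo primes

Let $\lambda$ be a unit of infinite order in a number field $L$. Write $o(\mathfrak q)$ for its multiplicative order modulo a prime $\mathfrak q$. The next lemma is a special case of a theorem of Perucca [Pe]. We give a direct proof by Kummer theory, whose first step is the usual trick behind Sah's lemma.

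**Lemma 3.** *For all $n,P\ge1$ there are infinitely many degree-one primes $\mathfrak q$ such that $o(\mathfrak q)=nc$ for an integer $c$ coprime to $P$.*

*Proof.* Replacing $P$ by $2nP$, assume that $P>1$ and $n\mid P$. Write $\mu_j$ for the group of $j$-th roots of unity, and put $W=\bigcup_j\mu_{P^j}$ and $Z=L(W)$. The group $\operatorname{Gal}(Z/L)$ is an open subgroup of $\operatorname{Gal}(\mathbb Q(W)/\mathbb Q)=\varprojlim(\mathbb Z/P^j)^\times$. So for every sufficiently large power $Q$ of $P$, it contains the element $\tau_Q$ that acts on $W$ by $\zeta\mapsto\zeta^{1+Q}$.

*Step 1: a maximal root of $\lambda$ in $Z$.* Consider pairs $(y,e)$ with $y\in Z$, $y^e=\lambda$, and $e\ge 1$ dividing a power of $P$. Fix one of the elements $\tau_A$ above, and put $w=y^{1+A}/\tau_A(y)$. Each element of $\operatorname{Gal}(Z/L)$ commutes with $\tau_A$ and multiplies $y$ by an element of $W$, so it fixes $w$. Thus $w\in\mathcal O_L^\times$ and $w^e=\lambda^A$. Since $\mathcal O_L^\times$ is finitely generated, $e$ is bounded. Fix a pair with $e$ maximal.

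*Step 2: an automorphism.* Take a power $Q$ of $P$ so large that $\tau_Q$ exists, $y\in L(\mu_Q)$, and $en\mid Q$. Choose $z$ with $z^{Q/e}=y$, so that $z^Q=\lambda$.

The conjugates of $z$ over $Z$ form a coset $\mu_jz$ with $j\mid Q/e$. Then $z^j\in Z$ is a $(Q/j)$-th root of $\lambda$, and maximality of $e$ gives $j=Q/e$. So $T^{Q/e}-y$ is irreducible over $Z$. Since $\tau_Q$ fixes $y$, it extends to an automorphism $\sigma$ of $Z(z)$ with $\sigma(z)=\zeta_nz$, where $\zeta_n$ is a primitive $n$-th root of unity.

*Step 3: the primes.* Apply Chebotarev's theorem to the restriction of $\sigma$ to $L(\mu_{Q^2},z)$, omitting the primes that divide $P$. The elements of $\mu_{Q^2}$ stay distinct modulo $\mathfrak Q$, so $q\equiv1+Q\pmod{Q^2}$. Hence $t=(q-1)/Q$ is an integer coprime to $P$. Moreover,
$$\lambda^t=z^{q-1}\equiv\sigma(z)/z=\zeta_n\pmod{\mathfrak Q}.$$
Thus $\lambda^t$ has order $n$ modulo $\mathfrak q$. This says that $o(\mathfrak q)=n\cdot\gcd(o(\mathfrak q),t)$. ∎

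## 5. Proof of Theorem B

Write $\ell=s|\gamma|$ with $\gamma$ primitive in $\Lambda$. Replacing $N$ by $sN$, we may assume that $\ell=|\gamma|$.

Let $\lambda$ be the eigenvalue given by Lemma 1, and let $L=\mathbb Q(\lambda)$. Choose a nonzero $Y\in\mathfrak g\otimes L$ with
$$\gamma Y\gamma^{-1}=\lambda Y.$$
The spectrum of the matrix $Y$ is invariant under multiplication by $\lambda$, so $Y$ is nilpotent.

Call a degree-one prime $\mathfrak q$ of $L$, lying over $q$, *good* if:

- $q>d$ and $q\nmid D$;
- the entries of $Y$ are $\mathfrak q$-integral and not all zero modulo $\mathfrak q$;
- all matrices in $\mathcal O_\gamma$ have $q$-integral entries.

Since $\mathcal O_\gamma$ is a finitely generated $\mathbb Z$-module, all but finitely many degree-one primes are good.

**Lemma 4.** *Let $\mathfrak q,\mathfrak q'$ be good primes over distinct rational primes $q,q'$, and let $n=\operatorname{lcm}(o(\mathfrak q),o(\mathfrak q'))$. Then $n\ell\in\mathcal L_p(\Lambda\backslash X)$.*

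*Proof.* Using $L_{\mathfrak q}=\mathbb Q_q$, put $u(t)=\exp(tY)\in\mathbf G(\mathbb Q_q)$ for $t\in\mathbb Q_q$. On nilpotent and unipotent $d\times d$ matrices respectively, $\exp$ and $\log$ are polynomials with coefficients in $\mathbb Z[1/d!]$. Therefore $u(t)\in\mathbf G(\mathbb Z_q)$ if and only if $t\in\mathbb Z_q$. For $h_q=u(1/q)$ and $j\in\mathbb Z$ we have
$$h_q^{-1}\gamma^jh_q=u\!\left(\frac{\lambda^j-1}{q}\right)\gamma^j. \tag{2}$$
This matrix is $q$-integral if and only if $o(\mathfrak q)\mid j$.

Define $h_{q'}$ in the same way, and put $h_p=1$ for all other $p$. By strong approximation, choose $g\in\mathbf G(\mathbb Q)$ lying in $h_p\mathbf G(\mathbb Z_p)$ for all $p$.

Conjugation by $g^{\pm1}$ preserves integrality at every $p\ne q,q'$, and it preserves the congruence condition modulo $D$. So the conjugate of an element of $\Lambda$ by $g^{\pm1}$ lies in $\Lambda$ exactly when it is integral at $q$ and $q'$. By (2),
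$$g^{-1}\gamma^jg\in\Lambda\iff n\mid j. \tag{3}$$
In particular, $\theta=g^{-1}\gamma^ng$ is a hyperbolic element of $\Lambda$ with $|\theta|=n\ell$.

To see that $\theta$ is primitive, let $x\in R(\theta)$. By Lemma 2,
$$gxg^{-1}\in g\,\mathcal O_\theta\, g^{-1}=\mathcal O_{\gamma^n}\subset\mathcal O_\gamma .$$
So $gxg^{-1}$ is integral at $q$ and $q'$, and hence lies in $\Lambda$. It then lies in $R(\gamma)=\langle\gamma\rangle$, and (3) gives $x\in\langle\theta\rangle$. By (1), $\theta$ is primitive. ∎

We now apply Lemma 3 with $P=N!$. For each $m=1,\dots,N$, choose a good prime $\mathfrak q_m$ with
$$o(\mathfrak q_m)=mc_m,\qquad \gcd(c_m,N!)=1.$$
Next apply Lemma 3 with $n=c_1\cdots c_N$. It gives a good prime $\mathfrak q_0$, over a rational prime not yet used, such that $C=o(\mathfrak q_0)$ is divisible by every $c_m$ and is coprime to $N!$. Then
$$\operatorname{lcm}\big(o(\mathfrak q_0),o(\mathfrak q_m)\big)=\operatorname{lcm}(C,mc_m)=mC .$$
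By Lemma 4, $mC\ell\in\mathcal L_p(\Lambda\backslash X)$ for $m=1,\dots,N$. This proves Theorem B. ∎

## 6. Proof of Theorem A

Since $\Gamma$ and $\Lambda$ are commensurable, there is an $E\ge1$ such that the $E$-th power of any element of either group lies in the other. By van der Waerden's theorem, choose $N$ so that every $E^2$-colouring of $\{1,\dots,N\}$ has a monochromatic progression with $k+1$ terms.

The number $E\ell$ is the length of a closed geodesic of $\Lambda\backslash X$. Theorem B gives a positive integer $C$ and primitive elements $\theta_1,\dots,\theta_N$ of $\Lambda$ with $|\theta_m|=mCE\ell$.

Let $S_m$ be the set of $\beta\in\Gamma$ such that some positive power of $\beta$ equals a positive power of $\theta_m$. Every $\beta\in S_m$ is hyperbolic and satisfies $\beta^E\in R(\theta_m)=\langle\theta_m\rangle$. Hence
$$|\beta|=r\,mC\ell\quad\text{for a positive integer }r.$$
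The element $\theta_m^E\in S_m$ has $r=E^2$. Choose $\beta_m\in S_m$ with the least value $r=r(m)\le E^2$. A proper root of $\beta_m$ in $\Gamma$ would be a shorter element of $S_m$. So $\beta_m$ is primitive in $\Gamma$, and
$$r(m)\,mC\ell\in\mathcal L_p(M)\qquad(m=1,\dots,N).$$

By the choice of $N$, the function $r(m)$ takes a constant value $r$ on a progression $b',\,b'+a',\,\dots,\,b'+ka'$ with $a',b'\ge1$. Theorem A follows with $a=rCa'$ and $b=rCb'$. ∎

**Remark (the geodesics are traversed once).** In an orbifold or in higher rank, "not a proper power" and "traversed once" are different conditions. Our geodesics satisfy both.

Suppose that $\nu\in\Gamma$ translates an axis of $\beta_m$ by $t>0$ in the same direction as $\beta_m$. The elements $\nu^i\beta_m^{-\lfloor it/|\beta_m|\rfloor}$, for $i\ge1$, move a given point of the axis by less than $|\beta_m|$. By discreteness two of them coincide, so $\nu$ and $\beta_m$ have a common positive power. Thus $\nu\in S_m$, and $t\ge|\beta_m|$. The same argument, together with (1), applies to the primitive elements of $\Lambda$ in Theorem B.

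## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[GR] R. L. Graham and B. L. Rothschild, *A short proof of van der Waerden's theorem on arithmetic progressions*, Proc. Amer. Math. Soc. 42 (1974), 385–386.

[LM] J.-F. Lafont and D. B. McReynolds, *Primitive geodesic lengths and (almost) arithmetic progressions*, Publ. Mat. 63 (2019); arXiv:1401.7487.

[M] N. Miller, *Arithmetic progressions in the primitive length spectrum*, arXiv:1602.01869 (2016).

[N] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[Pe] A. Perucca, *Prescribing valuations of the order of a point in the reductions of abelian varieties and tori*, J. Number Theory 129 (2009), 469–476; arXiv:0712.2812.

[PR] V. Platonov and A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Pr] G. Prasad, *$\mathbb R$-regular elements in Zariski-dense subgroups*, Quart. J. Math. Oxford (2) 45 (1994), 541–545.
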